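\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}
\def\Qb{\overline{\mathbb Q}}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\cZ{\mathcal Z}
\def\KK{\mathbb K}

\begin{document}

\title{Dense orbits of symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Zariski dense orbit is shown to exist for every birational self-map that preserves a nondegenerate rational $2$-form and whose ratios of consecutive dynamical degrees satisfy no multiplicative relation of odd length. The dimension is arbitrary, and the ground field is any algebraically closed field of transcendence degree at least two over $\mathbb Q$. Over an arbitrary algebraically closed field of characteristic zero, it follows that such a map admits a surface with dense orbit. As an application, the Zariski dense orbit conjecture holds for all automorphisms of projective hyperk\"ahler manifolds over fields of transcendence degree at least two.
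\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $K$ be an algebraically closed field of characteristic zero whose transcendence degree over $\mathbb Q$ is at least two. We prove:

\begin{theorem}\label{main}
Suppose $f$ is a birational self-map of a projective variety $X$ of dimension $n\geq2$ over $K$, such that
\begin{itemize}
\item[(a)] $f^*\sigma=\sigma$ for some rational $2$-form $\sigma$ on $X$ that is nondegenerate at the generic point, and
\item[(b)] if $r\leq n$ is odd, then no product of $r$ multipliers of $f$, with repetitions allowed, is equal to $1$.
\end{itemize}
Then every nonempty Zariski open subset of $X$ contains the orbit of a $K$-point whose forward orbit is Zariski dense.
\end{theorem}

\noindent
The \emph{dynamical degrees} of $f$ are $\lambda_i=\lim_j\big(((f^j)^*H)^i\cdot H^{n-i}\big)^{1/j}$, for $H$ ample; see~\cite{dang}. The \emph{multipliers} are the ratios $\mu_i=\lambda_i/\lambda_{i-1}$. They satisfy $\mu_1\geq\dots\geq\mu_n$ and $\mu_1\cdots\mu_n=1$. The case $r=1$ of~(b) says that $f$ is cohomologically hyperbolic. Condition~(b) holds, for instance, when the multipliers are all of the form $\lambda^{\pm1}$ for one $\lambda>1$. More generally it holds when they are all of the form $\nu_j^{\pm1}$ for multiplicatively independent numbers $\nu_j$.

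The theorem is motivated by the problem of controlling invariant subvarieties of high codimension. In codimension one there is a complete answer. By theorems of Cantat~\cite{cantat} and of Bell, Moosa and Topaz~\cite{bmt}, a map with no nonconstant invariant rational function has only finitely many totally invariant hypersurfaces. No such finiteness holds in higher codimension. If $g$ is an automorphism of positive entropy of a K3 surface $S$, then the graphs of the iterates of $g$ form a Zariski dense set of invariant surfaces for $(g,g)$ on $S\times S$. What is expected to survive is the \emph{Zariski dense orbit conjecture} of Medvedev--Scanlon~\cite{ms} and Amerik--Bogomolov--Rovinsky~\cite{abr}: over an algebraically closed field of characteristic zero, a dominant rational self-map with no nonconstant invariant rational function has a Zariski dense orbit.

The conjecture holds over uncountable fields~\cite{ac,bgr}. Over countable fields the known cases include endomorphisms of abelian varieties~\cite{gs} and of smooth projective surfaces~\cite{xie-surfaces}. They also include maps satisfying certain inequalities among dynamical degrees~\cite{mw,mx}, such as birational maps with $\lambda_3<\lambda_1$. Xie asks in~\cite[Question~4.4]{xie-remarks} how many transcendentals must be adjoined to a field of definition before a dense orbit appears. The general bounds in the literature grow with $n$. For automorphisms, Bell, Ghioca and Tucker~\cite{bgt} find a subvariety of codimension two with dense orbit, which gives the bound $n-2$. For the maps of Theorem~\ref{main} the answer is at most two, whatever the dimension.

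\begin{corollary}\label{surface}
Suppose $f$ satisfies \textup{(a)} and \textup{(b)} over an arbitrary algebraically closed field $k$ of characteristic zero. Then there is an irreducible surface in $X$, defined over $k$, whose orbit is Zariski dense.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $K=k(s,t)^{\operatorname{alg}}$. The closure over $k$ of the resulting point has dimension at most two. Take any irreducible surface containing it.
\end{proof}

Theorem~\ref{main} says more than this, because it does not require $f$ to be defined over a proper subfield of $K$. Its main geometric application is the following.

\begin{corollary}\label{hk}
The Zariski dense orbit conjecture holds for every automorphism $f$ of a projective hyperk\"ahler manifold over $K$. More precisely, $f$ has a Zariski dense orbit if $\lambda_1>1$, and a nonconstant invariant rational function if $\lambda_1=1$.
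\end{corollary}

\noindent
This is proved in Section~\ref{section-hk}. In dimension at least four, the automorphisms with $\lambda_1>1$ have $\lambda_3\geq\lambda_1$, so the criterion of~\cite{mx} just mentioned does not apply to them.

Here is how Theorem~\ref{main} is proved. We degenerate $X$ along a valuation $t$, and look for a $t$-adic ball all of whose points have dense orbit. Suppose that for every point of some ball, the special fibre of its orbit closure contains a fixed periodic subvariety $Y$. The formal neighbourhood of the generic point of $Y$ carries a group of symmetries that preserve all invariant subvarieties. If this group contains a torus acting nontrivially in the normal direction, then we can shrink the ball and enlarge $Y$. This is Theorem~\ref{local}, which makes no use of (a) or (b). Those hypotheses produce the torus. We show that it can be missing only when $\sigma$ is nondegenerate on $Y$, and that such a $Y$ has only smooth branches. So it is enough to begin with a $Y$ containing a sufficiently singular curve. One transcendental is spent on $t$, and the other on the generic point of that curve.

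Several ingredients come from earlier work. The use of a torus at a fixed point goes back to~\cite{abr}, and the search for an open set of good points follows Xie's adelic approach~\cite{xie-surfaces}. Our group of symmetries is a variant of the Galois groupoid of Malgrange~\cite{malgrange}, and of the variational Galois groups used by Casale and Roques~\cite{cr}. The inequalities of Section~\ref{section-prelim} are those of Xie~\cite{xie-rec}, and the construction of periodic points there is due to Fakhruddin~\cite{fakhruddin} and Xie~\cite{xie-rec}. Proposition~\ref{immersed} is in the spirit of Kaledin's work~\cite{kaledin} on symplectic singularities.

We do not prove the full conjecture, even for symplectic maps. Two algebraically closed fields of characteristic zero are left out, namely $\Qb$ and $\mathbb Q(t)^{\operatorname{alg}}$. Also, beyond the maps of Theorem~\ref{main}, we do not know how to verify the hypotheses of Theorem~\ref{local} in general.

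\medskip
\noindent
{\em Varieties are integral, and all fields have characteristic zero except in the proof of Lemma~\ref{periodic}.}

\section{Some preliminaries on periodic subvarieties}\label{section-prelim}

\noindent
Suppose $U$ is an open subset of a noetherian scheme $X$ and $f:U\to X$ is an open immersion. A point $x$ is \emph{good} if $f^j(x)$ is defined and lies in $U$ for all $j\in\mathbb Z$. Every generisation of a good point is good. A closed set $Z$ is \emph{invariant} if $f(Z\cap U)=Z\cap f(U)$. By a \emph{periodic subvariety} we always mean an integral closed subscheme whose generic point is good and is fixed by some $f^N$ with $N\geq 1$.

\begin{lemma}\label{closure}
The closure of the forward orbit of a good point is invariant, and its irreducible components are periodic.
\end{lemma}

\begin{proof}
Let $Z_m$ be the closure of $\{f^j(x):j\geq m\}$. Then $f(Z_m\cap U)=Z_{m+1}\cap f(U)$, and $Z_m\cap U$ is dense in $Z_m$. So $Z_m=Z_{m+1}$ implies $Z_{m-1}=Z_m$. As the sequence is eventually constant, $Z_0=Z_1$, and $Z_0$ is invariant. Each component contains a point of the orbit, so its generic point is good. Hence $f$ permutes these generic points.
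\end{proof}

For the rest of this section $X$ is a projective variety of dimension $n$ over an algebraically closed field, $H$ is a very ample divisor, and $f$ is a birational self-map restricting to an open immersion on a dense open set $U$. Let $Y$ be a periodic subvariety of dimension $r\geq1$ and period $N$. We write $H_j$ for the pullback of $H$ by $f^j:Y\dashrightarrow X$. It is big and base point free on a suitable birational model of $Y$, and intersection numbers are computed on a common model. Put $\lambda_i(Y)=\lambda_i(f^N|_Y)^{1/N}$. For $a\leq b$ we have, uniformly in $a$,
\begin{equation}\label{degrees}
(H_b^i\cdot H_a^{r-i})=\lambda_i(Y)^{b-a}e^{o(b-a)}.
\end{equation}
Indeed, the left side depends only on $b-a$ and on $a$ modulo $N$, and changing a big and nef polarisation changes degrees by bounded factors~\cite{dang}.

We use two standard inequalities.

\begin{fact}\label{siu}
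Let $A,B,C$ be nef real classes on a projective variety of dimension $r$.
\begin{itemize}
\item[(i)] \textup{(Siu; see \cite[Theorem~2.2.15]{lazarsfeld})} If $(A^r)>r(A^{r-1}\cdot B)$, then $A-B$ is big.
\item[(ii)] \textup{(\cite{jl}; see also \cite{dang})} $(B^r)(A^i\cdot C^{r-i})\leq\binom ri(A^i\cdot B^{r-i})(B^i\cdot C^{r-i})$.
\end{itemize}
\end{fact}

The next estimate is a case of the computation of mixed degrees in~\cite{xie-rec}.

\begin{lemma}\label{mixed}
For $1\leq i\leq r$ and $a\leq j\leq b$ we have, uniformly in $a$ and $j$,
$$(H_b^{i-1}\cdot H_j\cdot H_a^{r-i})=\lambda_{i-1}(Y)^{b-j}\lambda_i(Y)^{j-a}e^{o(b-a)}.$$
\end{lemma}

\begin{proof}
The case $r=1$ is clear. Otherwise, let $m$ denote the left side. Apply Fact~\ref{siu}(ii) with $(A,B,C)=(H_b,H_j,H_a)$, first on a general member of $|H_j|$, and then on the intersection of $i-1$ general members of $|H_b|$. For a constant $c$ depending only on $r$, this gives
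\begin{align*}
(H_j^r)\,m&\leq c\,(H_b^{i-1}\cdot H_j^{r-i+1})(H_j^i\cdot H_a^{r-i}),\\
(H_b^{i-1}\cdot H_j^{r-i+1})(H_b^i\cdot H_a^{r-i})&\leq c\,(H_b^i\cdot H_j^{r-i})\,m.
\end{align*}
Now use~\eqref{degrees}.
\end{proof}

We convert hypothesis~(b) into a finite amount of algebraic data, so that it can be specialised.

\begin{definition}\label{adapted}
We say that $U$ is \emph{adapted} if there are a finite set $\mathcal P\subset\mathbb Z[x]$ and a projective morphism $X_1\to X$, an isomorphism over $U$, such that:
\begin{itemize}
\item[(i)] for each $p=\sum_l p_lx^l\in\mathcal P$, the maps $f^l$ with $0\leq l\leq\deg p$ extend to morphisms $X_1\to X$, and $\sum_lp_l(f^l)^*H$ has a section on $X_1$ with no zero over $U$;
\item[(ii)] whenever $r\leq n$ is odd and $\nu_1,\dots,\nu_r$ are positive real numbers with product $1$, we have $p(\nu_i)<0$ for some $p\in\mathcal P$ and some $i$.
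\end{itemize}
\end{definition}

Adaptedness is preserved by extending the ground field. It also passes to the fibres of a spreading out of the data, after shrinking the base.

\begin{lemma}\label{exists}
If $f$ satisfies \textup{(b)}, then all sufficiently small dense open sets are adapted.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ so close to $1$ that no product of an odd number $r\leq n$ of elements of
$$S=\bigcup_i(\epsilon^2\mu_i,\epsilon^{-2}\mu_i)$$
equals $1$. Take $Y=X$ in the notation above. For $1\leq i<n$, put $\theta=\mu_i\mu_{i+1}$ and $A=H_{2m}+\theta^mH_0$. By~\eqref{degrees} and Lemma~\ref{mixed},
\begin{align*}
(A^n)&\geq\theta^{m(n-i)}\lambda_i^{2m}e^{o(m)},\\
(A^{n-1}\cdot H_m)&\leq\max_{0\leq l<n}\big(\theta^{n-1-l}\lambda_l\lambda_{l+1}\big)^me^{o(m)}=\theta^{m(n-i)}\lambda_i^{2m}\mu_i^{-m}e^{o(m)}.
\end{align*}
The maximum is attained at $l=i$ because the multipliers are nonincreasing. So for large $m$, Fact~\ref{siu}(i) yields Xie's inequality: $H_{2m}-(\epsilon\mu_i)^mH_m+\theta^mH_0$ is big. The corresponding polynomial
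$$x^{2m}-(\epsilon\mu_i)^mx^m+\theta^m$$
is negative for $\epsilon^{-2}\mu_{i+1}\leq x\leq\epsilon^2\mu_i$, once $2\epsilon^m<1$.

In the same way $(\mu_1/\epsilon)^mH_0-H_m$ and $H_m-(\epsilon\mu_n)^mH_0$ are big for large $m$. Their polynomials are negative for $x\geq\epsilon^{-2}\mu_1$ and for $0<x\leq\epsilon^2\mu_n$ respectively.

Thus at every positive $x\notin S$, one of these finitely many polynomials is negative. Perturb their nonzero coefficients to rational numbers, and multiply by a large and divisible integer. The associated divisors then have nonzero sections on a model $X_1$. Any small enough $U$ avoids their zeros.
\end{proof}

From now on $U$ is adapted. If $Y$ is periodic then every $f^j(Y)$ meets $U$, and so
\begin{equation}\label{effective}
\sum_lp_lH_{j+l}\ \text{ is effective on a model of $Y$, for all $p\in\mathcal P$ and $j\in\mathbb Z$.}
\end{equation}

\begin{proposition}\label{even}
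Every periodic subvariety has even dimension.
\end{proposition}

\begin{proof}
Let $Y$ be periodic of dimension $r\geq 1$. The numbers $\lambda_i(Y)/\lambda_{i-1}(Y)$, for $1\leq i\leq r$, have product $1$. By Definition~\ref{adapted}(ii), it suffices to fix one of them, say $\nu=\lambda_i(Y)/\lambda_{i-1}(Y)$, and show that $p(\nu)\geq0$ for each $p\in\mathcal P$.

Let $M$ be large. By Lemma~\ref{mixed}, for $|j|\leq M$ we can write
$$(H_M^{i-1}\cdot H_j\cdot H_{-M}^{r-i})=C_M\nu^jc_j,$$
where $C_M>0$ and $c_j=e^{o(M)}$ uniformly in $j$. By~\eqref{effective}, $\sum_lp_l\nu^lc_{j+l}\geq0$ for $-M\leq j\leq M-\deg p$. Fix a small $\delta>0$, multiply by $e^{-\delta|j|}$, and sum over $j$. We have $e^{-\delta|j|}=e^{-\delta|j+l|}(1+O(\delta))$, and the terms near $j=\pm M$ are exponentially small. Hence
$$\big(p(\nu)+O(\delta)\big)\sum_{|j|\leq M}c_je^{-\delta|j|}\ \geq\ -e^{-\delta M+o(M)}.$$
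The sum is at least $c_0=e^{o(M)}$. Let $M\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{periodic}
A good fixed point of $f^m$ is an isolated fixed point. If $Y$ is a periodic subvariety fixed by $f^N$, and $W\subseteq Y$ is dense and open, then $W$ contains the $f^N$-orbit of a good periodic point.
\end{lemma}

\begin{proof}
A curve of fixed points through a good point would be a periodic curve. On such a curve $\deg H_j$ is a positive periodic function of $j$. Summing~\eqref{effective} over a period gives $p(1)\geq0$ for all $p\in\mathcal P$, contrary to Definition~\ref{adapted}(ii). This proves the first statement, and the argument is valid in every characteristic.

For the second, put $g=f^N$ and $r=\dim Y$. Shrink $W$ so that it is smooth and $f^j(W)\subseteq U$ for $0\leq j<N$. Spread out all the data, including those of Definition~\ref{adapted}, over a regular finitely generated subring $R$ of the ground field. Reduce at a general closed point of $\spec R$, with finite residue field. By Hrushovski's twisted Lang--Weil theorem~\cite{hrushovski,varshavsky}, there is a geometric point $y$ of the reduction of $W$ with $g(y)=\operatorname{Fr}(y)$, for a power $\operatorname{Fr}$ of the Frobenius of that field. Then $g^j(y)=\operatorname{Fr}^j(y)$ for all $j\geq 0$. So $y$ is fixed by some $g^m$, and its $g$-orbit lies in $W$.

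By the first statement $y$ is an isolated fixed point in its fibre. Near $y$, the fixed scheme of $g^m$ is cut out by $r$ equations in a smooth $R$-scheme of relative dimension $r$. It therefore has a component through $y$ that dominates $\spec R$. The generic point of that component gives the required periodic point.
\end{proof}

\begin{corollary}\label{rigid}
Let $Y$ be a periodic subvariety of $X_\kappa$, where $\kappa$ is an algebraically closed extension of the ground field. Then:
\begin{itemize}
\item[(i)] $Y$ is defined over the ground field.
\item[(ii)] If $L$ is a finite extension of $\kappa(Y)$ and $g$ is an automorphism of $L$ extending the action of some $f^N$, then no nonzero $\kappa$-derivation of $L$ commutes with $g$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{periodic}, good periodic points are dense in $Y$. They are isolated fixed points, and so are rational over the ground field. This gives~(i).

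For~(ii), let $V$ be the normalisation of $Y$ in $L$, and suppose $v$ is a nonzero $g$-invariant rational vector field on $V$. Choose a smooth dense open $W\subseteq Y$ over which $V$ is finite \'etale and $v$ is regular and nowhere zero. Take a good periodic point $y$ whose $f^N$-orbit lies in $W$. Some iterate $g^m$ fixes a point $y'\in V$ above $y$. Since $g^m$ commutes with the formal flow of $v$, it fixes the formal integral curve through $y'$ pointwise. So $y$ is not an isolated fixed point of $f^{Nm}$, contradicting Lemma~\ref{periodic}.
\end{proof}

\section{The principal local statement}\label{section-local}

\noindent
This section is independent of hypotheses (a) and (b). Let $k$ be an algebraically closed field, $\mathcal O=k[[t]]$, and $\KK=\bigcup_ek((t^{1/e}))$. Write $\mathfrak m$ for the set of elements of $\KK$ of positive valuation. Let $\cX$ be a smooth separated $\mathcal O$-scheme of finite type, with geometrically integral fibres of dimension $n$ and special fibre $X_0$. Let $f:\cU\to\cX$ be an open immersion over $\mathcal O$, where $\cU\subseteq\cX$ is open and meets $X_0$.

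\begin{definition}\label{nonneutral}
Suppose $Y\subsetneq X_0$ is a periodic subvariety of period $N$. Let $E$ be a nonzero $f^N$-stable subspace of the conormal space of $Y$ in $X_0$ at its generic point. We call $E$ \emph{non-neutral} if $E\otimes_{k(Y)}L$ has no nonzero $g$-fixed vector, whenever $\kappa\supseteq k$ is algebraically closed, $L/\kappa(Y)$ is finite, and $g$ is an automorphism of $L$ extending the action of an iterate of $f^N$.
\end{definition}

\begin{theorem}\label{local}
Let $x_0\in X_0(k)$ be a good point. Suppose that every periodic subvariety $Y\subsetneq X_0$ containing $x_0$, of period $N$ say, has the following properties.
\begin{itemize}
\item[(1)] If $\kappa\supseteq k$ is algebraically closed and $\eta\in Y(\kappa)$ is generic over $k$, then the forward $f^N$-orbit of $\eta$ is Zariski dense in $Y_\kappa$.
\item[(2)] The conormal space of $Y$ has a non-neutral subspace.
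\end{itemize}
Then there is a nonempty $t$-adically open subset of $\cX(\KK)$ all of whose points specialise to $x_0$ and have Zariski dense forward orbit in $\cX_\KK$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of reduced invariant closed subschemes of $\cX$. Throughout, $\tau$ denotes some root $t^{1/e}$, which we may replace by a further root when convenient. We write $u=(u_1,\dots,u_n)$ for a tuple of variables.

A \emph{patch} is an $\mathcal O$-morphism
$$\Phi:\spec\kappa[[\tau,u]]\to\cX,$$
with $\kappa\supseteq k$ algebraically closed, whose Jacobian $\det(\partial\Phi/\partial u)$ is a nonzero series. The Jacobian is computed in \'etale coordinates on $\cX$ over $\mathcal O$. The \emph{centre} of $\Phi$ is the point of $X_0(\kappa)$ given by $\tau=u=0$. A patch can be evaluated at any $u\in\mathfrak m^n$.

Fix \'etale coordinates $c$ vanishing at $x_0$. A \emph{ball} is a patch with $\kappa=k$ and centre $x_0$, of the form $\Psi=c^{-1}(a+\tau^Mu)$, where $a\in(\tau k[[\tau]])^n$ and $M\geq0$. We say that a patch $\Phi$ \emph{follows} the ball $\Psi$ if
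$$\Psi(u)\in\cZ\ \Longrightarrow\ \Phi(u)\in\cZ\qquad\text{for all }u\in\mathfrak m^n\text{ and }\cZ\in\mathcal S.$$
A subvariety $V\subseteq X_0$ containing $x_0$ is \emph{attainable} if it is the closure over $k$ of the centre of a patch that follows some ball. Since a ball follows itself, $\{x_0\}$ is attainable.

It suffices to show that $X_0$ is attainable. Indeed, suppose $\Phi$ follows $\Psi$ and has centre generic in $X_0$. Given $u\in\mathfrak m^n$, the point $\Psi(u)$ specialises to $x_0$ and so is good. The closure $\cZ$ in $\cX$ of its forward orbit belongs to $\mathcal S$, by Lemma~\ref{closure}. Hence $\cZ$ contains $\Phi(u)$, and therefore contains $X_0$. As $\cZ$ is flat over $\mathcal O$, its generic fibre has dimension $n$. So the orbit of $\Psi(u)$ is dense. The points $\Psi(u)$ form the required open set.

\begin{claim}\label{orbit}
Every attainable subvariety is contained in an attainable periodic subvariety.
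\end{claim}

\begin{proof}[Proof of Claim~\ref{orbit}]
Let $\Phi$ follow $\Psi$, with centre $\eta$ whose closure $V$ contains $x_0$. Then $\eta$ is good, so each $\Phi_j=f^j\circ\Phi$ is a patch that follows $\Psi$. Let $Y$ be an irreducible component, containing $V$, of the closure over $k$ of the forward orbit of $\eta$. It is periodic by Lemma~\ref{closure}, and the points $f^j(\eta)$ that lie in $Y$ are dense in $Y$. So there is an ultrafilter on $\mathbb N$ along which $f^j(\eta)$ lies in $Y$ and avoids each proper closed subset of $Y$.

Work in an affine neighbourhood of the generic point of $Y$, and take the ultraproduct of the $\Phi_j$ coefficient by coefficient. This gives an $\mathcal O$-morphism $\Phi^*$ from $\spec\kappa^*[[\tau,u]]$ to $\cX$, where $\kappa^*$ is the ultrapower of $\kappa$. Its centre is generic in $Y$. The Jacobian of $\Phi_j$ is a unit multiple of that of $\Phi$, so one fixed monomial of lowest degree has nonzero coefficient in all these Jacobians. Hence $\Phi^*$ is a patch. Taking ultraproducts commutes with evaluation at $u\in\mathfrak m^n$ and preserves polynomial equations over $\mathcal O$. So $\Phi^*$ follows $\Psi$.
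\end{proof}

Now let $Y\neq X_0$ be attainable and periodic, of dimension $r$ and period $N$. By Claim~\ref{orbit} and induction on dimension, the theorem will follow once we find an attainable subvariety strictly containing $Y$. Fix a patch $\Phi$ over $\kappa$ that follows a ball $\Psi$ and whose centre $\eta$ is generic in $Y$. Let $A$ be the completed local ring of $\cX\otimes_{\mathcal O}\kappa[[t]]$ at $\eta$.

\begin{claim}\label{torus}
There are coordinates $z_1,\dots,z_n$ with $A=\kappa[[t,z]]$, and integers $w_1,\dots,w_n$ with $w_n>0$, such that:
\begin{itemize}
\item[(i)] the ideal of $Y$ in $A$ is $(t,z_{r+1},\dots,z_n)$;
\item[(ii)] the ideal in $A$ of each $\cZ\in\mathcal S$ is generated by series that are homogeneous when $z_i$ has weight $w_i$ and $t$ has weight $0$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{torus}]
Let $E$ be a non-neutral subspace. Spread it out to a subbundle of the conormal bundle over a smooth dense open $Y^\circ\subseteq Y$. For $y\in Y^\circ(\kappa)$ and $j\geq1$, let $A_j(y)$ be the local ring of $\cX\otimes_{\mathcal O}\kappa[[t]]$ at $y$, modulo the $(j+1)$st power of its maximal ideal.

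Let $G_j$ be the algebraic group of $\kappa[t]$-algebra automorphisms of $A_j(\eta)$ that preserve the image of the ideal of $Y$, the images of the ideals of all members of $\mathcal S$, and the subspace $E_\eta$. The images of $G_l$ in $G_j$ decrease with $l$ and stabilise to a subgroup $G_j'$. The maps $G'_{j+1}\to G'_j$ are surjective, and their kernels are unipotent. Let $G$ be the image of $G_1'$ in $\GL(E_\eta)$.

We show that the identity component $G^\circ$ is not unipotent. Suppose it is, and choose a nonzero $v\in E_\eta$ fixed by $G^\circ$. Choose $j$ so that $G_j$ has image $G$. By noetherianity, a finite subset $\mathcal S_0\subseteq\mathcal S$ suffices to define $G_j$. Let $Q$ be the set of pairs $(y,v')$, with $y\in Y^\circ(\kappa)$ and $v'\in E_y$, for which there is a $\kappa[t]$-algebra isomorphism $A_j(y)\to A_j(\eta)$ that
\begin{itemize}
\item matches the images of the ideals of $Y$ and of the members of $\mathcal S_0$, and
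\item takes $E_y$ to $E_\eta$ and $v'$ to $v$.
\end{itemize}
By Chevalley's theorem $Q$ is constructible. Two isomorphisms with the same source that match the ideals and the subspaces differ by an element of $G_j$. So each nonempty fibre of $Q$ over $Y^\circ$ is in bijection with the finite set $Gv$, and $\dim Q\leq r$.

The iterates of $f^N$ supply such isomorphisms, so $Q$ contains the forward $f^N$-orbit of $(\eta,v)$ in the total space of $E$. By~(1), the closure of this orbit has a component dominating $Y_\kappa$. That component is generically finite over $Y_\kappa$, is not the zero section, and is periodic by Lemma~\ref{closure}. Over its function field $L$, the tautological vector of $E\otimes L$ is nonzero and is fixed by an iterate. This contradicts non-neutrality.

Hence a maximal torus of $G_1'$ acts nontrivially on $E_\eta$. Choose a cocharacter of it with a positive weight on $E_\eta$. Since the kernels of $G'_{j+1}\to G'_j$ are unipotent, this cocharacter lifts compatibly to all the $G_j'$. We obtain an action of $\mathbb G_m$ on $A$ over $\kappa[[t]]$, algebraic on each truncation. It preserves the ideals of $Y$ and of all members of $\mathcal S$, since ideals of $A$ are closed. The projections onto weight spaces preserve these ideals too. So we may choose homogeneous coordinates satisfying~(i), with $w_n>0$, and we may choose homogeneous generators as in~(ii).
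\end{proof}

We want to use this action to push the patch away from $Y$. First we must ensure that the coordinates $z_1,\dots,z_r$ along $Y$ do not interfere.

\begin{claim}\label{normalise}
There are $a_1,\dots,a_n\in\tau\kappa[[\tau]]$, with $a_1=\dots=a_r=0$ and $a_n\neq0$, such that the following holds. For every $M\geq1$ there is a patch $\Phi_1$ with centre $\eta$ that follows a ball and satisfies
$$z_i(\Phi_1)\equiv a_i\pmod{\tau^M}\qquad\text{for all }i.$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{normalise}]
View $k(Y)$ as a subfield of $\kappa$ by means of $\eta$, and choose a transcendence basis $y_1,\dots,y_r$ of $k(Y)$ over $k$. There are commuting $k$-derivations $\delta_1,\dots,\delta_r$ of $\kappa$ such that $\delta_iy_j$ is $1$ for $i=j$ and $0$ otherwise. Applying $\exp(\sum\epsilon_i\delta_i)$ to coefficients gives a $k[[\tau,u]]$-algebra homomorphism
$$\kappa[[\tau,u]]\to\kappa[[\tau,u,\epsilon]],\qquad\epsilon=(\epsilon_1,\dots,\epsilon_r).$$
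Let $\widetilde\Phi(u,\epsilon)$ be the resulting point of $\cX(\kappa[[\tau,u,\epsilon]])$.

At $\tau=u=0$, this point parametrises isomorphically the formal germ of $Y_\kappa$ at $\eta$, on which $z_1,\dots,z_r$ are coordinates. By the implicit function theorem, the equations
$$z_1(\widetilde\Phi)=\dots=z_r(\widetilde\Phi)=0$$
have a solution $\epsilon=\epsilon(u)$ with entries in the maximal ideal of $\kappa[[\tau,u]]$. Put $\Phi^\natural(u)=\widetilde\Phi(u,\epsilon(u))$.

Substituting for $\epsilon$ any tuple from the maximal ideal of $\kappa[[\tau,u]]$ turns $\det(\partial\widetilde\Phi/\partial u)$ into a series with the same lowest-degree part as the Jacobian of $\Phi$. In particular that series is nonzero. By the chain rule, $\partial\Phi^\natural/\partial u$ differs from $(\partial\widetilde\Phi/\partial u)(u,\epsilon(u))$ by a matrix of rank at most $r$, and so it has rank at least $n-r$. The first $r$ of the $z$-coordinates of $\Phi^\natural$ vanish, so none of the others does. Thus $z_n(\Phi^\natural)\neq0$.

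A nonzero series cannot vanish on all of $(\tau k[[\tau]])^n$; to see this, substitute powers of $\tau$ with rapidly increasing exponents. So we can choose $u^0\in(\tau k[[\tau]])^n$ such that the series $a_i:=z_i(\Phi^\natural(u^0))$ satisfy $a_n\neq0$. Put $\epsilon^0=\epsilon(u^0)$, and
$$\Phi_1(u)=\widetilde\Phi(u^0+\tau^Mu,\epsilon^0),\qquad\Psi_1(u)=\Psi(u^0+\tau^Mu).$$
Then $\Psi_1$ is a ball, and $\Phi_1$ is a patch with centre $\eta$ satisfying the required congruences. For $u\in\mathfrak m^n$, the point $\Phi_1(u)$ is obtained from $\Phi(u^0+\tau^Mu)$ by applying $\exp(\sum\epsilon_i^0\delta_i)$ to coefficients. This is an $\mathcal O$-algebra homomorphism, so it preserves membership in each $\cZ\in\mathcal S$. Hence $\Phi_1$ follows $\Psi_1$.
\end{proof}

Put
$$\rho=\min\{\ord_\tau(a_i)/w_i\ :\ w_i>0,\ a_i\neq0\}.$$
This is a positive rational number, and after replacing $\tau$ by a root we may assume it is an integer. Choose an integer $D>\max_i|w_i|$, and take $\Phi_1$ as in Claim~\ref{normalise} with $M>\rho D$. With $s$ a new variable, set
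$$Z_i=(s\tau^{-\rho})^{w_i}\,z_i(\Phi_1).$$
If $w_i>0$ then $Z_i\in s^{w_i}\kappa[[\tau,u]]$, and $Z_i\equiv b_is^{w_i}$ modulo $\tau$ for some $b_i\in\kappa$. If $w_i\leq0$ then $Z_i\in s^{w_i}\tau\kappa[[\tau,u]]$, and we put $b_i=0$. By the choice of $\rho$, some $b_i$ is nonzero. Any such index has $i>r$, because $a_1=\dots=a_r=0$.

All the $Z_i$ lie in the maximal ideal of the complete local ring
$$\Lambda=\kappa[[s,\tau/s^D,u]]\subseteq\kappa((s))[[\tau,u]].$$
So $z_i\mapsto Z_i$ defines a local $\kappa[[t]]$-algebra homomorphism $A\to\Lambda$. Let $\kappa'$ be an algebraic closure of $\kappa((s))$. We obtain an $\mathcal O$-morphism
$$\Phi':\spec\kappa'[[\tau,u]]\to\cX.$$
Its Jacobian is nonzero, since each $Z_i$ is a nonzero multiple of $z_i(\Phi_1)$ by a factor independent of $u$. Thus $\Phi'$ is a patch.

If $h\in A$ is homogeneous of weight $w$, then
$$h(\Phi')=(s\tau^{-\rho})^w\,h(\Phi_1).$$
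This holds monomial by monomial, and only finitely many monomials contribute to each power of $\tau$, as $\tau$ divides every $z_i(\Phi_1)$. By Claim~\ref{torus}(ii), it follows that $\Phi'$ follows the same ball as $\Phi_1$.

Finally, the centre of $\Phi'$ is the generic point of the arc $\spec\kappa[[s]]\to X_0$ given by $z_i=b_is^{w_i}$. The closed point of this arc is $\eta$, so its closure over $k$ contains $Y$. The arc does not lie in $Y$, by Claim~\ref{torus}(i) and the fact that $b_i\neq0$ for some $i>r$. Its closure is therefore an attainable subvariety strictly containing $Y$. This proves the theorem.
\end{proof}

\section{Proof of the main theorem}

\noindent
To apply Theorem~\ref{local} we need non-neutral conormal directions. They will come from the radical of $\sigma$ on $Y$. The next proposition shows that this radical is nonzero whenever $Y$ has a singular branch at a good point.

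\begin{proposition}\label{immersed}
Let $X,f,U$ be as in Section~\ref{section-prelim}, over an algebraically closed field $k$, with $U$ smooth and adapted. Suppose $\sigma$ is an $f$-invariant $2$-form that is regular and nondegenerate on $U$. Let $Y$ be a periodic subvariety on which $\sigma$ is generically nondegenerate. Then every formal branch of $Y$ at a good closed point is smooth.
\end{proposition}

\begin{proof}
Let $r=\dim Y$, which is even. Let $N$ be the period of $Y$, and let $\pi:V\to Y\cap U$ be the normalisation. Fix a closed point $y\in V$ such that $\pi(y)$ is good.

We first show that $\pi^*\sigma$ is nondegenerate at the generic point of every prime divisor $\Delta\subset V$ through $y$. Suppose it degenerates along $\Delta$. The generic point of $\pi(\Delta)$ is good, so every iterate of $f^N$ is a local isomorphism there. These iterates lift to the normalisation and preserve $\pi^*\sigma$. They therefore carry $\Delta$ to prime divisors of $V$ along which $\pi^*\sigma$ degenerates. There are only finitely many such divisors. Hence the closure of $\pi(\Delta)$ is a periodic subvariety of odd dimension $r-1$, contradicting Proposition~\ref{even}.

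Shrink $V$ around $y$ so that $\pi^*\sigma$ is nondegenerate at all points of codimension at most one. At those points $d\pi$ is injective, and
$$\pi^*T_U=d\pi(T_V)\oplus d\pi(T_V)^\perp.$$
The projection $P$ onto the first summand is thus a rational endomorphism of $\pi^*T_U$ that is regular in codimension one. As $V$ is normal, $P$ is regular everywhere. It is idempotent, so its image $\mathcal T$ is a direct summand of $\pi^*T_U$, locally free of rank $r$. The map $d\pi:T_V\to\mathcal T$ is a map of reflexive sheaves and an isomorphism in codimension one, so it is an isomorphism.

Choose functions $c_1,\dots,c_r$ on $U$, regular and vanishing at $\pi(y)$, whose differentials restrict to a basis of $\mathcal T^*$ at $y$. The dual basis consists of derivations $\partial_1,\dots,\partial_r$ of $\mathcal O_{V,y}$ for which $(\partial_ic_j)$ is the identity matrix. By the lemma of Nagata, Zariski and Lipman~\cite[Theorem~30.1]{matsumura}, we have
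$$\widehat{\mathcal O}_{V,y}=R[[c_1,\dots,c_r]]$$
for a local subring $R$. This ring is reduced of dimension $r$, so $R=k$. Therefore $V$ is smooth at $y$, and $\widehat{\mathcal O}_{U,\pi(y)}\to\widehat{\mathcal O}_{V,y}$ is surjective. The formal branches of $Y$ at a point are the images of the formal germs of $V$ at the points above it, so they are smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inside the given open set, choose a smooth dense open $U$ on which $f$ is an open immersion and $\sigma$ is regular and nondegenerate. By Lemma~\ref{exists} we may take $U$ to be adapted.

We first degenerate to a map defined over $\Qb$. Choose a finitely generated extension $F$ of $\Qb$ inside $K$, of transcendence degree at least two, over which all the data are defined, including those of Definition~\ref{adapted}. Spread them out over a smooth $\Qb$-variety $B$ with function field $F$. After shrinking $B$, any $b\in B(\Qb)$ gives a projective variety $X_b$ over $\Qb$ with a birational self-map $f_b$, a smooth adapted open set $U_b$, and an invariant $2$-form that is regular and nondegenerate on $U_b$. Fix such a $b$.

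The order of vanishing at $b$ is a discrete valuation of $F$. Its residue field $k_1$ has transcendence degree $\dim B-1\geq1$ over $\Qb$. Identify the completion of $F$ with $k_1((t))$, compatibly with $\Qb$, and let $k=k_1^{\operatorname{alg}}$. Pull the family back along $\spec k[[t]]\to B$. Let $\cU$ be the pullback of the spreading out of $U$, and put $\cX=\cU\cup f(\cU)$. We are now in the setting of Section~\ref{section-local}, and $X_0$ is an open subset of $X_b\otimes_{\Qb}k$.

Next we choose $x_0$. By Lemma~\ref{periodic} there is a good point $x_1\in U_b(\Qb)$. Take \'etale coordinates vanishing at $x_1$, and let $\Gamma\subset X_b$ be the irreducible curve through $x_1$ obtained by pulling back the monomial curve
$$s\mapsto(s^n,s^{n+1},\dots,s^{2n-1}).$$
Then $\Gamma$ has a single formal branch at $x_1$, and the Zariski tangent space of this branch has dimension $n$. Since $k$ is transcendental over $\Qb$, there is a point $x_0\in\Gamma(k)$ that is generic in $\Gamma$ over $\Qb$. It is good, being a generisation of $x_1$.

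Let $Y\subsetneq X_0$ be a periodic subvariety containing $x_0$, of period $N$. We check the two hypotheses of Theorem~\ref{local}.

For~(1), let $\eta\in Y(\kappa)$ be generic over $k$. The closure in $Y_\kappa$ of its forward $f^N$-orbit has a periodic component containing $\eta$, by Lemma~\ref{closure}. By Corollary~\ref{rigid}(i) this component is defined over $\Qb$, and so over $k$. It must therefore be $Y_\kappa$.

For~(2), note that $Y$ too is defined over $\Qb$. As it contains $x_0$, it contains $\Gamma\cap U_b$. The formal branch of $\Gamma$ at $x_1$ lies in some formal branch of $Y$. That branch of $Y$ has dimension less than $n$ and has an $n$-dimensional tangent space, so it is singular. By Proposition~\ref{immersed}, the radical
$$R=T_Y\cap T_Y^\perp$$
at the generic point of $Y$ is nonzero. Since $R\subseteq T_Y^\perp$, the space $E=\{\sigma(v,\cdot):v\in R\}$ is a nonzero subspace of the conormal space of $Y$. Since $\sigma$ is invariant, $E$ is $f^N$-stable and is equivariantly isomorphic to $R\subseteq T_Y$. So a nonzero $g$-fixed vector of $E\otimes L$, as in Definition~\ref{nonneutral}, would give a nonzero derivation of $L$ commuting with $g$. Corollary~\ref{rigid}(ii) rules this out. Hence $E$ is non-neutral.

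Theorem~\ref{local} now gives a nonempty $t$-adically open subset of $U(\KK)$ consisting of good points with dense forward orbit. The algebraic closure $F^{\operatorname{alg}}$ of $F$ in $\KK$ is dense in the algebraic closure of $k_1((t))$, by Krasner's lemma, and so it is dense in $\KK$. As $U$ is smooth, the implicit function theorem shows that $U(F^{\operatorname{alg}})$ is dense in $U(\KK)$. So some point of $U(F^{\operatorname{alg}})$ is good and has Zariski dense forward orbit. Embedding $F^{\operatorname{alg}}$ in $K$ over $F$ gives the required $K$-point.
\end{proof}

\section{An application to hyperk\"ahler manifolds}\label{section-hk}

\noindent
By a \emph{projective hyperk\"ahler manifold} over $K$ we mean a smooth simply connected projective variety $X$ for which $H^0(X,\Omega^2_X)$ is spanned by an everywhere nondegenerate form $\sigma$. The results quoted below are stated over $\mathbb C$. They apply over $K$ by descending to a finitely generated field.

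\begin{proof}[Proof of Corollary~\ref{hk}]
Let $n=\dim X$. We have $f^*\sigma=c\sigma$ for a constant $c$. The automorphism group acts on $H^0(X,K_X)$ through a finite group~\cite[Theorem~14.10]{ueno}, so $c$ is a root of unity. A dense orbit for an iterate of $f$ is contained in a dense orbit for $f$. Likewise, if an iterate has a nonconstant invariant function, then one of the elementary symmetric functions of its translates is a nonconstant invariant function of $f$. So we may assume $f^*\sigma=\sigma$.

Suppose $\lambda_1>1$. Oguiso~\cite{oguiso} proves that $\lambda_i=\lambda_1^{\min(i,n-i)}$ for all $i$. Thus every multiplier is $\lambda_1$ or $\lambda_1^{-1}$, and no product of an odd number of them is $1$. Theorem~\ref{main} provides a dense orbit.

The case $\lambda_1=1$ is a consequence of known results. After passing to an iterate, $f^*$ is unipotent on $N^1(X)$. If it is the identity, then $f$ fixes an ample class. Since $X$ has no nonzero vector fields, $f$ then has finite order, and has nonconstant invariant functions. Otherwise the leading coefficient of the polynomial $j\mapsto(f^j)^*H$ is a nonzero invariant nef rational class. As $\operatorname{Pic}^0(X)=0$, a multiple of it comes from an invariant nef line bundle.

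Nef line bundles on hyperk\"ahler manifolds are semiample, by the recent solution of the hyperk\"ahler SYZ conjecture~\cite[Theorem~1.1]{em}; see also~\cite{openai}. So we get an equivariant fibration onto a base of positive dimension, on which the induced automorphism preserves an ample line bundle. By a theorem of Lo Bianco~\cite{lobianco}, such an induced automorphism has finite order when the total space has nonnegative Kodaira dimension. The rational functions on the base are then invariant under an iterate of $f$.
\end{proof}

\begin{corollary}
Let $X$ be a projective hyperk\"ahler manifold over a finitely generated field $F$ of transcendence degree at least two over $\mathbb Q$. If $X_{F^{\operatorname{alg}}}$ has an automorphism with $\lambda_1>1$, then $X(F')$ is Zariski dense for some finite extension $F'$ of $F$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{hk} with $K=F^{\operatorname{alg}}$. Take $F'$ to be a field of definition for the automorphism and for a point with dense orbit.
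\end{proof}

\end{document}
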